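# A short proof of the Le Donne–Züst theorems on Hölder surfaces in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne and Züst proved that if a planar domain is embedded in the Heisenberg group with Hölder exponent above 1/2, then its horizontal projection is not of essentially bounded variation, and a dense set of fibres contain Cantor sets. We give a short proof of both results using only textbook topology and integration. It needs no currents, Young integrals, Hex game or recursive construction. It also shows that the generic fibre has no isolated points.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$ and write $z\wedge z'=xy'-yx'$. As in [LZ], the Heisenberg group $\mathbb H$ is $\mathbb C\times\mathbb R$ with the distance

$$d\big((z,t),(z',t')\big)^4=|z'-z|^4+\big(t'-t-\tfrac12\,z\wedge z'\big)^2. \tag{1}$$

Let $U\subset\mathbb C$ be open and let $f:U\to\mathbb C$ be continuous. For open $V\subset U$ put

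$$N_V(q)=\#\big(V\cap f^{-1}(q)\big),\qquad K_V(q)=\sup\sum_j|\deg(q,f,D_j)|.$$

The supremum is over finite families of disjoint connected open sets $D_j\Subset V$ with $q\notin f(\partial D_j)$. The map $f$ has *essentially bounded variation* on $V$ if $\int K_V<\infty$.

A map is *light* if it is constant on no connected set with more than one point. Every embedding is light.

**Theorem.** *Let $\alpha>1/2$ and let $F=(f,h):U\to\mathbb H$ be a light $\alpha$-Hölder map. There is a meagre set $M\subset\mathbb C$ such that, for every nonempty open $V\subset U$:*

* **(a)** $\int K_V=\infty$;
* **(b)** $\int N_V=\infty$;
* **(c)** *$f(V)$ has nonempty interior;*
* **(d)** *for every $q\in f(V)\setminus M$, the set $V\cap f^{-1}(q)$ has no isolated points and contains a Cantor set. These $q$ are dense in $f(V)$.*

For an embedding and $V=U$, parts (a) and (b) are Theorem 1.1 of [LZ]. Parts (c) and (d) contain their Theorem 1.2.

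### Previous work

Gromov [Gr] excluded $\alpha$-Hölder embeddings for $\alpha>2/3$. Züst [Z] showed that in this range every $\alpha$-Hölder map of a disc into $\mathbb H$ factors through a tree. Wenger and Young [WY] showed that this factorization fails for $\alpha<2/3$. Schikorra [Sc] constructed embeddings $B^{n+1}\to\mathbb H_n$ with exponent above $1/2$ for $n\ge3$, and discusses an approach for $n=1$ that he describes as unverified.

For $1/2<\alpha\le2/3$, the only complete proof of the Le Donne–Züst theorems that I know is the original one. Later work treats individual steps differently. Hajłasz, Mirra and Schikorra [HMS] obtain the area formula from distributional Jacobians. Züst [Z] uses currents to show that Hölder maps to the plane with vanishing winding numbers factor through trees.

### What is new

There are two main simplifications.

1. Nonzero winding numbers are produced by the fact that $(q_1-q)/(q_0-q)$ has no continuous logarithm.
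2. The Cantor set theorem needs no separate geometric argument. For *any* continuous planar map, (a) implies (d) by Baire's theorem.

The table compares the two proofs, using the arXiv numbering of [LZ].

| Step | In [LZ] | Here |
|---|---|---|
| Height equals enclosed area | Young integrals, Hölder push-forwards of currents, an imported filling theorem (2.2, 2.3, 3.1) | Shoelace formula (Lemma 1) |
| Some winding number is nonzero | Supports and weak limits of currents, Hex games on finer and finer grids (3.3, 3.4) | A logarithm (Lemma 2) |
| Cantor fibres | Nested recursion on sets of positive and negative degree (3.6) | Baire's theorem |
| (a) implies (b) | Section 5, or a citation of [RR] | A $k$-th root (Lemma 3) |

The statement is also slightly stronger. Embeddings are replaced by light maps, and (d) describes the whole fibre for all $q$ outside a meagre set.

### Credit

From [LZ] I keep the area identity, the use of dominated convergence, and the idea of closing a path near a fibre. All three are proved afresh below.

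Comparing successive inscribed polygons is the classical device behind Young's integral; see [Sa] for that integral's relation to winding numbers. Logarithms in plane topology go back to Eilenberg [E]. Lemma 2 is a planar relative of the existence of stable values for light maps [BK, Proposition 3.2]. Lemma 3 and its root argument are classical and belong to Radó's theory [RR]. Part (d) is a planar analogue of Garg's theorem on nowhere monotone functions [Ga]. No result from these works is assumed.

### Standard facts

Write $w(c,q)$ for the winding number of a closed curve $c$ about a point $q$ off its trace. We use the following properties of the degree of a continuous map $\varphi:\overline D\to\mathbb C$, where $D$ is bounded and open [OR].

* **(D1)** $\deg(\cdot,\varphi,D)$ is locally constant off $\varphi(\partial D)$, and is nonzero only at points of $\varphi(D)$.
* **(D2)** If $D_i\subset D$ are disjoint open sets covering $\varphi^{-1}(q)$, then $\deg(q,\varphi,D)=\sum_i\deg(q,\varphi,D_i)$. By compactness, only finitely many terms are nonzero.
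* **(D3)** If $D$ is a disc or a convex polygon, then $\deg(q,\varphi,D)=w(\varphi|_{\partial D},q)$.

For a closed disc or convex polygon $P\subset U$ we abbreviate $w_P=w(f|_{\partial P},\cdot)$.

The function $K_V$ increases with $V$. By (D1), it is lower semicontinuous and vanishes off $f(V)$. The function $N_V$ is Borel, because $\{N_V\ge k\}$ is the union of the sets $f(P_1)\cap\dots\cap f(P_k)$ over disjoint closed rational discs $P_1,\dots,P_k\subset V$.

## 2. Three lemmas

The Hölder condition is used only in the first lemma.

**Lemma 1.** *Let $F=(f,h):U\to\mathbb H$ be $\alpha$-Hölder with $\alpha>1/2$, and let $\gamma$ be a polygonal path in $U$ from $a$ to $b$. Then the trace of $c=f\circ\gamma$ has measure zero. If $f(a)=f(b)$, then $w(c,\cdot)$ is integrable and*

$$\int w(c,q)\,dq=h(b)-h(a).$$

*Proof.* Parametrize $\gamma$ on $[0,1]$ with constant speed. Then $F\circ\gamma$ maps intervals of length $2^{-n}$ to sets of diameter at most $r_n=C2^{-n\alpha}$. The numbers $\varepsilon_n=2^nr_n^2$ are summable. The trace of $c$ is covered by $2^n$ discs of total area $\pi\varepsilon_n$, so it is null.

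Suppose $c$ is closed. Let $w_n$ be the winding number function of the inscribed polygon with vertices $z_k=c(k2^{-n})$. These polygons converge uniformly to $c$, so $w_n\to w(c,\cdot)$ off the trace of $c$.

Two consecutive polygons differ by the boundaries of $2^n$ triangles of diameter at most $r_n$. Hence $\|w_{n+1}-w_n\|_{L^1}\le\varepsilon_n$, and the convergence also holds in $L^1$.

By the shoelace formula, $\int w_n=\sum_k\frac12\,z_k\wedge z_{k+1}$. By (1), the $k$-th term differs by at most $r_n^2$ from the increment of $h\circ\gamma$ on $[k2^{-n},(k+1)2^{-n}]$. So $\int w_n$ is within $\varepsilon_n$ of $h(b)-h(a)$. Let $n\to\infty$. ∎

The next lemma uses the classical fact that *a relatively closed, totally disconnected subset of an open disc does not separate it*. A short proof is recalled in the appendix.

**Lemma 2.** *Let $V$ be an open disc and let $f:V\to\mathbb C$ be continuous and light. Then $w(f\circ\gamma,q)\ne0$ for some polygonal loop $\gamma$ in $V$ and some $q$.*

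*Proof.* Suppose all these winding numbers vanish. Choose $a,b\in V$ with $f(a)\ne f(b)$. For $q\notin\{f(a),f(b)\}$, the fibre $f^{-1}(q)$ does not separate $V$, so some polygonal path $\gamma$ from $a$ to $b$ avoids it. Let $\Lambda(q)$ be the increment of a continuous logarithm of $f-q$ along $\gamma$.

By our assumption, $\Lambda(q)$ does not depend on $\gamma$. It is continuous in $q$, since the same $\gamma$ serves for all nearby $q$. Moreover,

$$e^{\Lambda(q)}=\frac{f(b)-q}{f(a)-q}.$$

This is impossible, because the right side winds once about $0$ when $q$ runs around a small circle centred at $f(b)$. ∎

**Lemma 3.** *Let $V$ be open and let $f:V\to\mathbb C$ be continuous. Then $K_V$ is finite wherever $N_V$ is, and $K_V\le N_V$ outside a countable set.*

*Proof.* Suppose $f^{-1}(q)=\{p_1,\dots,p_n\}$. Take disjoint closed discs $P_i\subset V$ centred at the $p_i$, and put $k_i=|w_{P_i}(q)|$. By (D2), $k_i$ is unchanged when $P_i$ shrinks, and $K_V(q)=\sum_ik_i<\infty$.

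If $k_i\ge1$, the lifting criterion for the covering $z\mapsto z^{k_i}$ of $\mathbb C\setminus\{0\}$ gives a continuous $g$ on $P_i\setminus\{p_i\}$ with $g^{k_i}=f-q$. Extend it continuously by $g(p_i)=0$. Along $\partial P_i$ it winds $\pm1$ times about $0$, so $g(P_i)$ is a neighbourhood of $0$.

Thus, for $q'\ne q$ close to $q$, each of the $k_i$ distinct $k_i$-th roots of $q'-q$ is a value of $g$. So $q'$ has at least $k_i$ preimages in $P_i$. Summing over $i$ gives

$$N_V(q')\ge K_V(q)\quad\text{for all } q'\neq q \text{ near } q.$$

Hence, for each integer $k$, the set $\{N_V<k\le K_V\}$ consists of isolated points and is countable. The union of these sets is $\{N_V<K_V\}$. ∎

## 3. Proof of the theorem

**Proof of (a).** Since $K_V$ increases with $V$, we may assume that $V$ is a disc. Suppose $\int K_V<\infty$.

*Step 1: $w(f\circ\gamma,\cdot)\equiv0$ for every polygonal loop $\gamma$ in $V$.*

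Let $T\subset V$ be a closed triangle, and let $B$ be an open disc missing $f(\partial T)$. Then $w_T$ has a constant value $m$ on $B$. The set $T\cap f^{-1}(B)$ is open, so it is a countable union of closed squares $Q_i$ with disjoint interiors. Off the null set $\bigcup_if(\partial Q_i)$ we have

$$\sum_iw_{Q_i}=m\mathbf 1_B,\qquad \sum_i|w_{Q_i}|\le K_V.$$

The equality holds on $B$ by (D2), and off $B$ because $f(Q_i)\subset B$. The inequality follows from the definition of $K_V$, and it allows us to integrate term by term. Each $w_{Q_i}$ has integral zero by Lemma 1. So $m=0$, and therefore $w_T\equiv0$.

Drawing the diagonals from one vertex writes any polygonal loop $\gamma$ in $V$ as a sum of oriented triangle boundaries, where degenerate triangles contribute nothing. The images of the diagonals are null, so $w(f\circ\gamma,\cdot)=0$ almost everywhere. Being locally constant, it vanishes wherever it is defined.

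*Step 2: the contradiction.*

By Step 1 and Lemma 2, $f$ has a constant value $q_0$ on a connected set $C\subset V$ with more than one point. Let $a,b\in C$, and let $\sigma$ be the segment from $a$ to $b$.

Let $B$ be any open disc centred at $q_0$. The points $a$ and $b$ lie in one component of the open set $V\cap f^{-1}(B)$, so a polygonal path $\tau$ joins them in that set. Both $f\circ\sigma$ and $f\circ\tau$ are closed curves. Step 1, applied to $\sigma$ followed by $\tau$ reversed, gives

$$w(f\circ\sigma,\cdot)=w(f\circ\tau,\cdot)\quad\text{almost everywhere.}$$

The right side vanishes outside $B$, and $B$ is arbitrarily small. So $w(f\circ\sigma,\cdot)=0$ almost everywhere, and Lemma 1 gives $h(a)=h(b)$. Thus $F$ is constant on $C$, which contradicts lightness. ∎

The remaining parts use only (a) and the continuity of $f$.

**Proof of (b).** By Lemma 3, $N_V\ge K_V$ almost everywhere. ∎

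**Proof of (c).** The set $\{K_V>0\}$ is open, is contained in $f(V)$, and is nonempty by (a). ∎

**Proof of (d).** For each rational open disc $D\Subset U$ and each $k\in\mathbb N$, consider the closed set

$$E_{D,k}=\{q\in f(\overline D):K_D(q)\le k\}.$$

If it contained an open disc $B$, then $W=D\cap f^{-1}(B)$ would be a nonempty open set with $K_W\le k\mathbf 1_B$, contrary to (a). So $M=\bigcup_{D,k}E_{D,k}$ is meagre.

If $p$ is an isolated point of $f^{-1}(q)$, then $N_D(q)=1$ for some rational disc $D\Subset U$ containing $p$. Lemma 3 gives $K_D(q)<\infty$, so $q\in M$.

Hence, for $q\in f(V)\setminus M$, the set $V\cap f^{-1}(q)$ is a nonempty Polish space without isolated points. Every such space contains a Cantor set [Ke, Theorem 6.2].

Finally, let $B$ be an open set meeting $f(V)$. Then $B\cap f(V)=f(V\cap f^{-1}(B))$ has nonempty interior by (c). By Baire's theorem it is not contained in $M$. This proves density. ∎

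**Remark.** Lemma 1 needs only the summability of $\varepsilon_n$. The theorem therefore holds, with the same proof, for light maps with a nondecreasing modulus of continuity $\omega$ satisfying $\sum_n2^n\omega(2^{-n})^2<\infty$. It fails for $\alpha=1/2$, as the embedding $F(s,t)=(s+i0,\,t)$ of the open unit square shows.

## Appendix: totally disconnected sets do not separate a disc

Let $Z$ be relatively closed and totally disconnected in an open disc $V$. Suppose $a$ and $b$ lie in different components of $V\setminus Z$. Put $u=-\operatorname{dist}(\cdot,Z)$ on the component of $a$, and $u=\operatorname{dist}(\cdot,Z)$ elsewhere. Then $u$ is continuous on $V$, with zero set $Z$.

Take a closed rhombus $P\subset V$ with diagonal $[a,b]$. Let $A_+$ and $A_-$ be its two boundary arcs from $b$ to $a$. In a compact totally disconnected metric space, disjoint closed sets are separated by a clopen set. So there is a continuous $v:Z\cap P\to\{-1,1\}$ equal to $\pm1$ on $Z\cap A_\pm$. By Tietze's theorem, extend it to a continuous real function on $P$ with $v(a)=v(b)=0$.

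The function $u+iv$ has no zero on $P$, is positive at $b$, and is negative at $a$. It therefore has a continuous argument $\theta$ on $P$ with $\theta(b)=0$. Along $A_+$ it avoids the negative imaginary axis, so $\theta(a)=\pi$. Along $A_-$ it avoids the positive imaginary axis, so $\theta(a)=-\pi$. This is a contradiction. ∎
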